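\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\I{{\rm i}}
\newcommand\E[1]{{\rm e}^{#1}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\g{\mathfrak g}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\zbar{{\bar z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark. }}{\par\smallskip}

\begin{document}

\title{Darboux transformations and regular solutions for all
two dimensional elliptic affine Toda equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explicit real Darboux transformations with an arbitrary seed are
constructed for the two dimensional elliptic Toda equations of all
affine Kac-Moody algebras, including the exceptional algebras
$G_2^{(1)}$, $F_4^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$,
$D_4^{(3)}$ and $E_6^{(2)}$. A single formula covers all cases. It
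expresses the new solution by generalized minors of $\exp(X/\Gamma)$,
where $X$ solves the Lax pair in the minimal nilpotent orbit and
$\Gamma$ is a scalar potential. The transformations commute, and their
iterates have polynomial tau functions. A maximum principle determines,
from boundary values alone, the threshold of the integration constant
above which the new solution is real and smooth on a given bounded
domain. For a spectral parameter on the unit circle, the inequality
$\|X\|<2\Gamma$ on the boundary is sufficient, and the constant $2$ is
optimal.
\end{abstract}

\section{Introduction}

The two dimensional Toda equations form an integrable family indexed by
the affine Kac-Moody algebras \cite{MOP}. Their elliptic versions govern
primitive harmonic maps, definite affine spheres and cyclic Higgs
bundles \cite{McI,LWW,LM}.

Let $C=(c_{ij})_{0\le i,j\le l}$ be an affine Cartan matrix, numbered as
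in \cite{Kac}, and let $(\kappa_0,\cdots,\kappa_l)C=0$, $\kappa_0=1$. We
study the real solutions of
\begin{equation}
 \triangle w_k=\varepsilon\Big\{\exp\Big(\sum_{i=1}^lc_{ik}w_i\Big)
 -\kappa_k\exp\Big(\sum_{i=1}^lc_{i0}w_i\Big)\Big\}\quad(k=1,\cdots,l).
 \label{eq:Toda}
\end{equation}
The main case is $\varepsilon=1$, which is the equation of \cite{Zhou}.
The case $\varepsilon=-1$ is treated at the same time.

For $A_l^{(1)}$ the Darboux transformation goes back to \cite{Mat}.
Complex or hyperbolic equations of other classical types were treated in
\cite{NW,NR}, and B\"acklund transformations for the untwisted classical
types were given in \cite{BB}. The closest earlier work is that of Zhou
\cite{Zhou}, who found real Darboux transformations of (\ref{eq:Toda})
for the seven infinite series. His construction uses the vector
representation and a spectral parameter off the unit circle. It gives a
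real solution under a positivity hypothesis, so the solutions are local.
For $A_2^{(2)}$, transformations with poles on the unit circle were found
in \cite{LWW}.

For the exceptional algebras, the solitons over the constant solution are
known from Hirota's method and from vertex operators \cite{MM,OTU}. There
is also a general dressing action \cite{ZS,BaBe,BP}, which is defined by a
factorization problem in a loop group. Elementary rational loops have
been described for the compact group $G_2$ \cite{DFG}, and nilpotent ones
for noncompact classical groups \cite{Goe}. We do not know an explicit
real Darboux transformation with an arbitrary seed for the exceptional
Toda equations in the literature.

In this paper such a transformation is given for every affine algebra. In
the simplest case it reads
\begin{equation}
 \widetilde w_k=w_k-\ln\Delta_k(\E{X/\Gamma}),\label{eq:simple}
\end{equation}
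where $\Delta_k$ is a generalized principal minor. The vector
representation is replaced by the orbit of a long root vector, which
exists in every simple Lie algebra. The cyclic symmetry is restored at the
end by one Gauss decomposition. We also decide when the positivity
hypothesis holds. For every seed and every relatively compact domain it
holds above a threshold which is computed on the boundary. For
$B_l^{(1)}$, $C_l^{(1)}$ and $D_l^{(1)}$, our simplest real Darboux matrix
has half the degree of that in \cite{Zhou}.

Several tools are borrowed. Twisted algebras are reached by the folding of
\cite{OT}. Permutability is deduced from uniqueness, as in \cite{TU}. The
degrees of the tau functions are those found for solitons in \cite{OTU}.
The optimal constant comes from the theorem on the complex crown
\cite{Huc,Mats}; the relation of the crown to unipotent elements is
studied in \cite{KO}.

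Section~\ref{sect:LP} contains the Lax pair and its symmetries. The
Darboux transformation is constructed in Section~\ref{sect:DT}, and the
regularity of the new solutions is proved in Section~\ref{sect:reg}.
Section~\ref{sect:Egs} lists the formulas for the individual algebras.

\section{The Toda equations and the symmetries of their Lax pairs}
\label{sect:LP}

We begin with the notation. Let $\g$ be a complex simple Lie algebra of
rank $l$, with Cartan subalgebra $\mathfrak h$, simple roots
$\alpha_1,\cdots,\alpha_l$ and lowest root $\alpha_0$. Write
$\sum_{i=0}^la_i\alpha_i=0$ with $a_0=1$, and let $N=\sum a_i$ be the
Coxeter number. The invariant form is normalized by
$(\alpha_0,\alpha_0)=2$. Let $*$ be an antilinear anti-involution of $\g$
which fixes the coroots $h_i$ and satisfies $(Z,Z^*)>0$ for $Z\ne0$.
Choose $e_i\in\g_{\alpha_i}$ and $f_i=e_i^*$ with
$[e_i,f_j]=\delta_{ij}h_i$ $(0\le i,j\le l)$. Then $c_{ij}=\alpha_j(h_i)$
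is the untwisted affine Cartan matrix, $\sum\kappa_ih_i=0$ and
$(e_0,f_0)=1$. Define $\rho\in\mathfrak h$ by $\alpha_i(\rho)=1$ for
$i\ge1$, so that $\alpha_0(\rho)=1-N$.

Let $G$ be the simply connected group of $\g$, regarded as a matrix group.
Let $G_0$ be its maximal torus and $G_\pm$ its maximal unipotent
subgroups. Let $v_i$ be a unit highest vector of the $i$th fundamental
representation, in which $*$ is the Hermitian adjoint. Put
$\Delta_i(g)=\langle v_i,gv_i\rangle$ for $i\ge1$, and $\Delta_0=1$. An
element $g$ has a Gauss decomposition $g=g_-g_0g_+\in G_-G_0G_+$ if and
only if all $\Delta_i(g)\ne0$, and then $g_0=\prod_i\Delta_i(g)^{h_i}$
\cite{FZ}.

Let $\cO=\Ad G\cdot f_0$ be the minimal nilpotent orbit. It is a smooth
irreducible variety, it is stable under nonzero scalars, and it contains
all long root vectors. For $X\in\cO$ and $Z\in\g$,
\begin{equation}
 [X,[X,Z]]=-2(X,Z)X,\qquad \Ad\E{X}Z=Z+[X,Z]-(X,Z)X.\label{eq:min}
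\end{equation}
It suffices to check this for $X=f_0$. There it holds because
$\operatorname{ad}h_0$ has eigenvalues in $\{0,\pm1,\pm2\}$, with
eigenspaces $\mathbb Ce_0$ and $\mathbb Cf_0$ for $\pm2$. Similarly
$X^{\kappa_i+1}=0$ in the $i$th fundamental representation, since the
largest eigenvalue of $-h_0$ on it is $\kappa_i$.

Let $z=(x+\I y)/2$, so that $\triangle=\partial_z\partial_\zbar$. All
functions are smooth on a simply connected domain $\Omega$. With
$\psi=\sum_{i=1}^lw_ih_i$ and $E_i=\varepsilon\E{\alpha_i(\psi)}$, the
untwisted equation (\ref{eq:Toda}) is
\begin{equation}
 \triangle\psi=\sum_{i=0}^lE_ih_i.\label{eq:psi}
\end{equation}
Put $e_0(t)=te_0$, $f_0(t)=t^{-1}f_0$, and $e_i(t)=e_i$, $f_i(t)=f_i$ for
$i\ge1$. Then (\ref{eq:psi}) is the compatibility condition
$P_\zbar-Q_z+[P,Q]=0$ of the Lax pair
\begin{equation}
\begin{gathered}
 d\Phi=A(t)\Phi,\qquad A=P\,dz+Q\,d\zbar,\\
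 P(t)=\sum_{i=0}^le_i(t)-\psi_z,\qquad Q(t)=\sum_{i=0}^lE_if_i(t).
\end{gathered}\label{eq:LP}
\end{equation}
For $t=\lambda^N$, conjugation by $\lambda^\rho$ gives the familiar form
with cyclic symmetry,
\begin{equation}
 \Ad\lambda^\rho P=\lambda J-\psi_z,\quad
 \Ad\lambda^\rho Q=\lambda^{-1}\sum_{i=0}^lE_if_i,\quad
 J=\sum_{i=0}^le_i.\label{eq:LPcyc}
\end{equation}

The twisted equations are reductions of (\ref{eq:psi}) by a group $\Sigma$
of symmetries of the extended Dynkin diagram \cite{OT}. For $D_n^{(1)}$
let $\sigma'=(0\ 1)(n-1\ \,n)$, and for even $n$ let
$\sigma'':i\mapsto n-i$. We use the following groups.
\[
\begin{array}{c|ccccc}
 \text{algebra}&A_{2r-1}^{(2)}&D_{r+1}^{(2)}&A_{2r}^{(2)}&E_6^{(2)}&D_4^{(3)}\\
 \hline
 \g&D_{2r}&D_{r+2}&D_{2r+2}&E_7&E_6\\
 \Sigma&\langle\sigma''\rangle&\langle\sigma'\rangle&
 \langle\sigma',\sigma''\rangle&\mathbb Z_2&\mathbb Z_3
\end{array}
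\]
In the untwisted cases $\Sigma$ is trivial. The twisted Cartan matrix is
indexed by the orbits $I,K$ of $\Sigma$, and its entries are
$\sum_{i\in I}c_{ik}$ with $k\in K$. A $\Sigma$-invariant $\psi$ is written
uniquely as $\sum_{I\not\ni0}w_I\sum_{i\in I}h_i$. Then (\ref{eq:psi}) is
exactly the twisted equation (\ref{eq:Toda}) for the $w_I$, with
$\kappa_I=\kappa_i$ $(i\in I)$. In every case there is a node $j\ge1$ such
that $\alpha_j$ is long and $j$ is fixed by $\Sigma$.

Each $\sigma\in\Sigma$ is induced by an element of the Weyl group
\cite[Ch.~VI, Planches]{Bou}. Hence there is an inner automorphism, also
denoted by $\sigma$, with $\sigma e_i=e_{\sigma i}$ for $i\ge1$ and
$\sigma e_0=be_{\sigma0}$. By \cite{Kos}, some invariant polynomial on
$\g$ takes the value $\prod x_i^{a_i}$ at $\sum_{i=0}^lx_ie_i$. Since
$a_{\sigma0}=1$, this forces $b=1$. Thus $\sigma e_i=e_{\sigma i}$ and
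$\sigma f_i=f_{\sigma i}$ for all $i$. The automorphism
$\sigma_t=\Ad\lambda^{-\rho}\circ\sigma\circ\Ad\lambda^\rho$ permutes the
$e_i(t)$ and the $f_i(t)$ in the same way, so it depends only on
$t=\lambda^N$.

A dot will denote $\partial/\partial t$. A \emph{triple} $(s,X,\Gamma)$
for $A$ consists of a number $s\ne0$, an $\cO$-valued function $X$ and a
scalar function $\Gamma$ such that
\begin{equation}
 dX=[A(s),X],\qquad d\Gamma=s\,(X,\dot A(s)).\label{eq:triple}
\end{equation}
For (\ref{eq:LP}) the second equation reads
\begin{equation}
 \Gamma_z=(X,e_0(s)),\qquad\Gamma_\zbar=-E_0(X,f_0(s)).\label{eq:Gamma}
\end{equation}
Let $\Phi$ be the $G$-valued solution of (\ref{eq:LP}) with $\Phi=I$ at a
point $z_0$. Since $d(\Phi^{-1}\dot\Phi)=\Phi^{-1}\dot A\Phi$, the triple
with any prescribed values at $z_0$ is
\[
 X=\Ad\Phi(s)X(z_0),\qquad
 \Gamma=\Gamma(z_0)+s\,\big(X(z_0),\Phi^{-1}\dot\Phi(s)\big).
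\]
So only solutions of the Lax pair are needed.

When $\psi$ is real, put
\[
 \nu=(-\varepsilon)^N,\quad t^\dagger=\nu/\bar t,\quad
 M=(-\varepsilon)^\rho\E{\psi},\quad Z^\dagger=M^{-1}Z^*M.
\]
Then $\dagger$ is an antilinear anti-involution of $\g$, and it acts on $G$
by the same formula. It fixes the $h_i$, and
\begin{equation}
 e_i(t)^\dagger=-E_if_i(t^\dagger),\quad
 f_i(t)^\dagger=-E_i^{-1}e_i(t^\dagger),\quad
 (Z^\dagger,W^\dagger)=\overline{(Z,W)}.\label{eq:dagger}
\end{equation}

\begin{lemma}\label{lem:sym}
Let $\psi$ be a real $\Sigma$-invariant solution of (\ref{eq:psi}), and
let $(s,X,\Gamma)$ be a triple.

(i) $(s^\dagger,X^\dagger,\bar\Gamma)$ is a triple, called the conjugate
triple.

(ii) If $\sigma_sX=X$ for all $\sigma\in\Sigma$ at one point, then this
holds everywhere. Such a triple is called invariant. The conjugate of an
invariant triple is invariant.
\end{lemma}

\begin{proof}
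By (\ref{eq:dagger}), $P(t)^\dagger=-Q(t^\dagger)-\psi_\zbar$ and
$Q(t)^\dagger=-P(t^\dagger)-\psi_z$. Hence
\[
 (X^\dagger)_z=[X^\dagger,Q(s)^\dagger]-[\psi_z,X^\dagger]
 =[P(s^\dagger),X^\dagger],
\]
and likewise $(X^\dagger)_\zbar=[Q(s^\dagger),X^\dagger]$. By
(\ref{eq:dagger}), the complex conjugate of (\ref{eq:Gamma}) is the same
system for $(s^\dagger,X^\dagger,\bar\Gamma)$. This proves (i).

Since $\sigma_sA(s)=A(s)$, the functions $X$ and $\sigma_sX$ solve the
same linear system. Also $(\sigma_sZ)^\dagger=\sigma_{s^\dagger}(Z^\dagger)$,
as one checks on the generators using $E_{\sigma i}=E_i$. This proves
(ii).
\end{proof}

A finite set of invariant triples with distinct spectral parameters is
called \emph{admissible} if it is closed under conjugation. The smallest
admissible sets are of two kinds. Below, $j$ is the fixed long node.

\emph{First kind.} This is one triple with $s=s^\dagger$, $X=X^\dagger$
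and $\Gamma$ real. For $\varepsilon=1$ and even $N$, that is, for every
algebra except $A_{2r}^{(1)}$, it exists for every $s$ with $|s|=1$. One
may take any real $\Gamma(z_0)$ and
\begin{equation}
 X(z_0)=\pm\big(h_j+E_j^{-1/2}e_j-E_j^{1/2}f_j\big)\big|_{z_0}.
 \label{eq:X0}
\end{equation}
This is a nonzero nilpotent element in the $\mathfrak{sl}_2$ of a long
root, so it lies in $\cO$. It is fixed by $\dagger$ and by the $\sigma_s$.

\emph{Second kind.} This is an invariant triple with $s\ne s^\dagger$
together with its conjugate. It exists for every algebra and both signs.
One may take $X(z_0)=h_j+e_j-f_j$ and any $\Gamma(z_0)$.

\section{Construction of the Darboux transformation}\label{sect:DT}

A $G$-valued function $T(z,\zbar,t)$, rational in $t$, is a Darboux matrix
if $T\Phi$ solves (\ref{eq:LP}) with a new potential $\widetilde\psi$
whenever $\Phi$ solves (\ref{eq:LP}). We first work in the larger class of
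compatible pairs
\begin{equation}
 A=(P_0+tP_1)\,dz+(Q_0+t^{-1}Q_1)\,d\zbar,\label{eq:class}
\end{equation}
with no condition on the coefficients. Put $\varphi_s(t)=s/(s-t)$.

\begin{lemma}\label{lem:step}
Let $A(t)$ be a $\g$-valued one-form on a manifold, holomorphic near
$t=s$. Let $X\in\cO$ and $\Gamma\ne0$ satisfy (\ref{eq:triple}). Put
\[
 Y=X/\Gamma,\qquad R=\exp(\varphi_sY),\qquad
 \hat A=dR\,R^{-1}+\Ad R\,A.
\]

(i) $\hat A$ is holomorphic at $t=s$.

(ii) If $A$ is a compatible pair (\ref{eq:class}), then so is $\hat A$.
Moreover $\hat P_1=P_1$, $\hat Q_1=\Ad\E{Y}Q_1$ and
\begin{equation}
 \triangle\ln\Gamma=(P_1,Q_1)-(\hat P_1,\hat Q_1).\label{eq:central}
\end{equation}

(iii) If $(s_2,X_2,\Gamma_2)$ is a triple for $A$ with $s_2\ne s$, then a
triple for $\hat A$ at $s_2$ is given by $\Ad R(s_2)X_2$ and
$\Gamma_2+s_2(X_2,R^{-1}\dot R(s_2))$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_s$ and $B=\varphi\,(A-A(s))$. Then $B$ is
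holomorphic at $s$ and $B(s)=-s\dot A(s)$. So (\ref{eq:triple}) gives
$dY=[A(s),Y]+(Y,B(s))Y$. By (\ref{eq:min}), $[Y,dY]=2(Y,A(s))Y$, which
commutes with $Y$. Therefore
\[
 dR\,R^{-1}=\varphi\,dY+\varphi^2(Y,A(s))Y,\qquad
 \Ad R\,A=A+\varphi[Y,A]-\varphi^2(Y,A)Y.
\]
Their sum is
\begin{equation}
 \hat A=A+[Y,B]-\varphi\,(Y,B-B(s))\,Y,\label{eq:Ahat}
\end{equation}
which proves (i).

For (\ref{eq:class}) we have $B=-sP_1\,dz+t^{-1}Q_1\,d\zbar$. Since
$\varphi\,(t^{-1}-s^{-1})=t^{-1}$, (\ref{eq:Ahat}) becomes
\[
 \hat A=(P_0-s[Y,P_1]+tP_1)\,dz+(Q_0+t^{-1}\Ad\E{Y}Q_1)\,d\zbar.
\]
It is compatible because it is a gauge transform of $A$. The compatibility
of $A$ contains the equation $P_{1,\zbar}+[P_1,Q_0]=0$. Differentiating
$\Gamma_z=s(X,P_1)$, we get $\triangle\Gamma=(X,[P_1,Q_1])$. Together with
$\Gamma_\zbar=-s^{-1}(X,Q_1)$ this gives
\[
 \triangle\ln\Gamma=(Y,[P_1,Q_1])+(Y,P_1)(Y,Q_1).
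\]
By (\ref{eq:min}) this is (\ref{eq:central}).

For (iii), the first equation of (\ref{eq:triple}) is gauge covariant.
With $K=R^{-1}\dot R$ we have
$\partial_t\hat A=\Ad R\,(\dot A+dK+[K,A])$. At $t=s_2$ this gives
$(\Ad R\,X_2,\partial_t\hat A)=(X_2,\dot A)+d(X_2,K)$, which is the second
equation.
\end{proof}

The next lemma moves a holomorphic factor across an elementary factor.

\begin{lemma}\label{lem:local}
Let $g(t)\in G$ be holomorphic near $s\ne0$, and let $X\in\cO$. Put
$\hat X=\Ad g(s)X$ and $\hat\Gamma=\Gamma+s(X,g^{-1}\dot g(s))$. If the
numbers $\Gamma$ and $\hat\Gamma$ are nonzero, then
\[
 \exp(\varphi_s\hat X/\hat\Gamma)\;g\;\exp(-\varphi_sX/\Gamma)
\]
extends to a holomorphic $G$-valued function near $s$.
\end{lemma}

\begin{proof}
Replacing $g$ by $g(s)^{-1}g$, we may assume $g(s)=I$. Put
$g_u(t)=g(s+u(t-s))$ and $\Gamma_u=\Gamma+us(X,\dot g(s))$. Let $u$ run
over a smooth path in $\mathbb C$ from $0$ to $1$ on which
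$\Gamma_u\ne0$. On this path the form $A=\partial_ug_u\,g_u^{-1}du$
satisfies $A(s)=0$ and $\dot A(s)=\dot g(s)\,du$. So $(X,\Gamma_u)$
satisfies (\ref{eq:triple}). The function
\[
 F_u=\exp(\varphi_sX/\Gamma_u)\,g_u\exp(-\varphi_sX/\Gamma)
\]
solves $dF=\hat AF$ with $F_0=I$. By Lemma~\ref{lem:step}(i), $\hat A$ is
holomorphic near $s$. Hence so is $F_1$.
\end{proof}

Now take $n$ triples $(s_k,X_k,\Gamma_k)$ with distinct $s_k$, and apply
Lemma~\ref{lem:step} repeatedly. That is, start from $X_k^{(1)}=X_k$ and
$\Gamma_k^{(1)}=\Gamma_k$, and for $p=1,\cdots,n$ and $k>p$ put
\begin{equation}
\begin{gathered}
 Y_p=X_p^{(p)}/\Gamma_p^{(p)},\qquad R_p=\exp(\varphi_{s_p}Y_p),\qquad
 X_k^{(p+1)}=\Ad R_p(s_k)X_k^{(p)},\\
 \Gamma_k^{(p+1)}=\Gamma_k^{(p)}
 +\frac{s_ps_k}{(s_p-s_k)^2}\,(Y_p,X_k^{(p)}).
\end{gathered}\label{eq:rec}
\end{equation}
Define $R=R_n\cdots R_1$ and
\begin{equation}
 S=R(0)=\E{Y_n}\cdots\E{Y_1},\qquad
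 \tau_0=\prod_{p=1}^n\Gamma_p^{(p)},\qquad
 \tau_i=\tau_0^{\kappa_i}\Delta_i(S).\label{eq:tau}
\end{equation}
For fixed $s_k$, these are rational functions of the values
$(X_k,\Gamma_k)$ on $\mathcal M=(\cO\times\mathbb C)^n$. A point of
$\mathcal M$ is called generic if all $\Gamma_k$ and $\Gamma_p^{(p)}$ are
nonzero. The \emph{shift by $c$} replaces every $\Gamma_k$ by
$\Gamma_k+c$. It takes triples to triples, and for real $c$ it takes
admissible sets to admissible sets.

\begin{lemma}\label{lem:poly}
(i) At a generic point, $R$ is the only holomorphic map from the Riemann
sphere minus $\{s_1,\cdots,s_n\}$ to $G$ such that $R(\infty)=I$ and each
$R\exp(-\varphi_{s_k}X_k/\Gamma_k)$ is holomorphic at $s_k$.

(ii) $R$ and the $\tau_i$ do not depend on the order of the triples.

(iii) The $\tau_i$ have no poles on $\mathcal M$, and $R$ has no poles on
the part of $\mathcal M$ where $\tau_0\ne0$.

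(iv) After the shift by $c$, $\tau_i$ is a monic polynomial in $c$ of
degree $n\kappa_i$. Every point becomes generic for all but finitely many
$c$.
\end{lemma}

\begin{proof}
By induction on $p$, with $g=R_p\cdots R_1$ and $k>p$,
\begin{equation}
 X_k^{(p+1)}=\Ad g(s_k)X_k,\qquad
 \Gamma_k^{(p+1)}=\Gamma_k+s_k(X_k,g^{-1}\dot g(s_k)).\label{eq:cocycle}
\end{equation}
Lemma~\ref{lem:local} with $g=R_{k-1}\cdots R_1$ shows that $R$ has the
property in (i). If $R'$ also has it, then $R'R^{-1}$ is holomorphic on the
sphere and equals $I$ at infinity. This proves (i), and the symmetry of
$R$ follows.

Now exchange the triples $p$ and $p+1$. The product
\[
 \Gamma_p^{(p)}\Gamma_{p+1}^{(p+1)}=\Gamma_p^{(p)}\Gamma_{p+1}^{(p)}
 +\frac{s_ps_{p+1}}{(s_p-s_{p+1})^2}\,(X_p^{(p)},X_{p+1}^{(p)})
\]
is unchanged, and so are the earlier factors of $\tau_0$. The later factors
are unchanged by (\ref{eq:cocycle}), because $R_{p+1}\cdots R_1$ is
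symmetric. This proves (ii).

For (iii), fix a representation and an integer $m\ge1$ such that
$X^{m+1}=0$ in it for all $X\in\cO$. We show by induction on $n$ that
$\tau_0^mR(t)$ has no poles on $\mathcal M$. For $n=1$ it is a polynomial
in $X$ and $\Gamma$. For $n>1$ it is the product of the same expression for
the $n-1$ triples $(s_k,X_k^{(2)},\Gamma_k^{(2)})$ and of $\Gamma_1^mR_1$.
Hence it has no poles where $\Gamma_1\ne0$. By (ii) it has none where
$\Gamma_2\ne0$. The set $\Gamma_1=\Gamma_2=0$ has codimension two in the
smooth variety $\mathcal M$, so there are no poles at all. Applying this to
the trivial, the fundamental and a faithful representation gives (iii).

By (iii), $\tau_i$ is a polynomial in $c$. As $c\to\infty$,
(\ref{eq:rec}) gives $\Gamma_p^{(p)}=c+O(1)$ and $Y_p\to0$. Thus
$\tau_i/c^{n\kappa_i}\to1$, and the rational functions $\Gamma_p^{(p)}$ of
$c$ do not vanish identically. This proves (iv).
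\end{proof}

\begin{theorem}\label{thm:DT}
Let $\psi$ be any real or complex solution of (\ref{eq:psi}), and take $n$
triples with distinct spectral parameters. On the set where
$\tau_0\tau_1\cdots\tau_l\ne0$, write $S=g_-g_0g_+$. Then
$T=g_-^{-1}R$ is a Darboux matrix, and the new solution of (\ref{eq:psi})
is
\begin{equation}
 \widetilde\psi=\psi-\sum_{i=0}^l(\ln\tau_i)\,h_i,\label{eq:new}
\end{equation}
with any local branches of the logarithms. It does not depend on the order
of the triples. Moreover,
\begin{equation}
 \triangle\ln\tau_i=E_i\Big(1-\prod_{k=0}^l\tau_k^{-c_{ki}}\Big)
 \qquad(i=0,\cdots,l).\label{eq:Hirota}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:poly}(iii) and (iv), it is enough to work near a point
where the data are generic. The general case follows by shifting by a
small $c$ and letting $c\to0$.

By Lemma~\ref{lem:step}, $R$ transforms $A$ into a pair of the form
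(\ref{eq:class}). So does $T$, since $g_-$ does not depend on $t$. Put
\begin{equation}
 \cT(\lambda)=\lambda^\rho\,T(\lambda^N)\,\lambda^{-\rho}.\label{eq:Tcyc}
\end{equation}
Then $\cT$ transforms (\ref{eq:LPcyc}) into two Laurent polynomials
$\widetilde P$ and $\widetilde Q$ in $\lambda$. We have
$T=\exp(O(t))\,g_0g_+$ near $t=0$ and $T=\exp(O(t^{-1}))\,g_-^{-1}$ near
$t=\infty$. Also $\Ad\lambda^\rho$ multiplies a root space by $\lambda^k$,
where $k$ is the height of the root and $|k|<N$. Hence $\cT$ is
holomorphic at $0$ and $\infty$, with
\[
 \cT(0)=g_0=\exp\Big(\sum_{i=0}^l(\ln\tau_i)h_i\Big),\qquad \cT(\infty)=I.
\]

It follows that $\widetilde P=\lambda J+O(1)$ at infinity and
$\widetilde P=g_{0,z}g_0^{-1}-\psi_z+O(\lambda)$ at zero. Thus
$\widetilde P=\lambda J-\widetilde\psi_z$. Similarly
$\widetilde Q=O(\lambda^{-1})$ at infinity and
$\widetilde Q=\lambda^{-1}\Ad g_0\sum E_if_i+O(1)$ at zero. Thus
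\[
 \widetilde Q=\lambda^{-1}\sum_{i=0}^l\widetilde E_if_i,\qquad
 \widetilde E_i=\varepsilon\E{\alpha_i(\widetilde\psi)}
 =E_i\prod_{k=0}^l\tau_k^{-c_{ki}}.
\]
This is the pair (\ref{eq:LPcyc}) for $\widetilde\psi$. It is compatible,
so $\widetilde\psi$ solves (\ref{eq:psi}). Independence of the order is
Lemma~\ref{lem:poly}(ii).

Summing (\ref{eq:central}) over the $n$ steps gives
\[
 \triangle\ln\tau_0=E_0-E_0\,(e_0,\Ad S\,f_0)=E_0-\widetilde E_0,
\]
because $G_+$ fixes $f_0$ and $G_-$ fixes $e_0$. The difference of the
equations for $\psi$ and $\widetilde\psi$ is
$\sum_i(\triangle\ln\tau_i-E_i+\widetilde E_i)h_i=0$. The coefficient of
$h_0$ vanishes and $h_1,\cdots,h_l$ are independent. So all the
coefficients vanish, which is (\ref{eq:Hirota}).
\end{proof}

The cyclic symmetry
$\cT(\omega\lambda)=\omega^\rho\cT(\lambda)\omega^{-\rho}$ for
$\omega^N=1$ is built into (\ref{eq:Tcyc}). We now show that the other
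symmetries are also kept.

\begin{theorem}\label{thm:real}
Let $C$ be any affine Cartan matrix, twisted or untwisted. Let $(w_k)$ be
a real solution of (\ref{eq:Toda}), and take an admissible set of triples.
Then all $\tau_i$ are real, and $\tau_{\sigma i}=\tau_i$ for
$\sigma\in\Sigma$. Consequently
\begin{equation}
 \widetilde w_k=w_k-\ln\frac{\tau_k}{\tau_0^{\kappa_k}}\label{eq:neww}
\end{equation}
is a real solution of the same equation (\ref{eq:Toda}) wherever all
$\tau_i$ are positive. In the twisted cases $\tau_k$ denotes the common
value on the $k$th orbit.
\end{theorem}

\begin{proof}
Fix a point and shift by a large real $c$, so that the data are generic. By
Lemma~\ref{lem:poly}, the identities obtained below extend to $c=0$.

Mark by $\circ$ the quantities built from the conjugate triples, taken in
the same order. We claim that
\begin{equation}
 \tau_0^\circ=\bar\tau_0,\qquad R^\circ(t^\dagger)\,R(t)^\dagger=S^\dagger.
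 \label{eq:conj}
\end{equation}
The identity $\varphi_{s^\dagger}(t^\dagger)+\overline{\varphi_s(t)}=1$
gives $R_1^\circ(t^\dagger)=\E{Y_1^\dagger}(R_1(t)^\dagger)^{-1}$. This
settles the case $n=1$. The number $s_1s_k/(s_1-s_k)^2$ changes to its
complex conjugate when $s_1,s_k$ are replaced by $s_1^\dagger,s_k^\dagger$.
Hence
\[
 X_k^{(2)\circ}=\Ad\E{Y_1^\dagger}\,(X_k^{(2)})^\dagger,\qquad
 \Gamma_k^{(2)\circ}=\overline{\Gamma_k^{(2)}}.
\]
The recursion (\ref{eq:rec}) commutes with a simultaneous adjoint action
on all the $X_k$. Put $\hat R=R_n\cdots R_2$. The induction hypothesis
gives $\tau_0^\circ=\bar\tau_0$ and
\[
 \hat R^\circ(t^\dagger)=\E{Y_1^\dagger}\,\hat R(0)^\dagger\,
 (\hat R(t)^\dagger)^{-1}\,\E{-Y_1^\dagger}.
\]
Multiplying on the right by $R_1^\circ(t^\dagger)$ proves (\ref{eq:conj}).

Since the set is admissible, Lemma~\ref{lem:poly}(ii) gives
$\tau_0^\circ=\tau_0$ and $R^\circ=R$. So $\tau_0$ is real, and $t=\infty$
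in (\ref{eq:conj}) gives $S=S^\dagger$. As
$\Delta_i(S^\dagger)=\overline{\Delta_i(S)}$, all $\tau_i$ are real.

Next let $\mu^N=s_k$, and put $\varphi=\mu/(\mu-\lambda)$. The difference
$\varphi_{s_k}(\lambda^N)-\varphi/N$ is holomorphic at $\mu$. By
Lemma~\ref{lem:poly}(i), and by Lemma~\ref{lem:local} applied to a local
branch of $g=\lambda^\rho$,
\[
 \cT=F_1\exp\Big(\frac{\varphi X_k}{N\Gamma_k}\Big)\lambda^{-\rho}
 =F_2\exp\Big(\frac{\varphi\,\Ad\mu^\rho X_k}{N\Gamma_k+(\rho,X_k)}\Big),
\]
where $F_1$ and $F_2$ are holomorphic and $G$-valued near $\mu$. The
invariance of the triple says that $\sigma$ fixes $\Ad\mu^\rho X_k$.
Therefore $\sigma(\cT)\cT^{-1}$ is holomorphic on the whole sphere. It
equals $I$ at infinity, so $\sigma(\cT)=\cT$. In particular
$\sigma(g_0)=g_0$.

For large $c$ the numbers $u_i=\ln(\tau_i/c^{n\kappa_i})$ are small, and
$g_0=\exp\sum u_ih_i$. So $\sum u_ih_i$ is fixed by $\sigma$. This means
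that $u_{\sigma i}-u_i=a\kappa_i$ for some $a$ independent of $i$. Summing
over $i$ gives $a=0$, and hence $\tau_{\sigma i}=\tau_i$. Finally,
(\ref{eq:neww}) is (\ref{eq:new}) written in components.
\end{proof}

\begin{remark}
After a shift by a large $c$,
$\widetilde\psi=\psi-c^{-1}\sum_k(X_k)_{\mathfrak h}+O(c^{-2})$, where
$(X_k)_{\mathfrak h}$ is the component in $\mathfrak h$. For the initial
values given in Section~\ref{sect:LP}, the sum is a nonzero multiple of
$h_j$ at $z_0$. So the transformation is nontrivial for every algebra and
every seed.
\end{remark}

\section{Regularity of the new solutions}\label{sect:reg}

In this section $\psi$ is real and $\Sigma$-invariant, and the set of
triples is admissible. Write $\tau_i(z,c)$ for the tau functions after the
shift by $c\in\mathbb R$. They are real monic polynomials in $c$ with
smooth coefficients. Let $D$ be a bounded domain with
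$\bar D\subset\Omega$. Their real zeros form a compact subset of
$\bar D\times\mathbb R$. Define
\[
 c_D=\max\{c\in\mathbb R:\ \tau_i(z,c)=0\text{ for some $i$ and some }
 z\in\partial D\},
\]
with $c_D=-\infty$ if the set is empty.

\begin{theorem}\label{thm:reg}
Let $\varepsilon=1$. For every $c>c_D$, all $\tau_i$ are positive on
$\bar D$. Hence (\ref{eq:neww}) is a real smooth solution on $\bar D$.
Moreover, on $\bar D$,
\begin{equation}
 \min_{\partial D}\min_k\tau_k^{1/\kappa_k}\le\tau_i^{1/\kappa_i}
 \le\max_{\partial D}\max_k\tau_k^{1/\kappa_k}.\label{eq:max}
\end{equation}
Thus $(c_D,\infty)$ is the largest interval of the form $(c,\infty)$ on
which all $\tau_i$ stay positive on $\bar D$.
\end{theorem}

\begin{proof}
First suppose that all $\tau_i$ are positive on $\bar D$ for some $c$. Put
$u_i=\kappa_i^{-1}\ln\tau_i$. Suppose that $u_i=\min_ku_k$ at a point.
Since $\sum_k\kappa_kc_{ki}=0$ and $c_{ki}\le0$ for $k\ne i$, we have there
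\[
 \sum_kc_{ki}\ln\tau_k=\sum_kc_{ki}\kappa_k(u_k-u_i)\le0.
\]
As $E_i>0$, (\ref{eq:Hirota}) gives $\triangle u_i\le0$ at that point. If
$\min_ku_k-\delta|z|^2$, with $\delta>0$, had a minimum in $D$, then the
minimizing index $i$ would satisfy $\triangle u_i\ge\delta$ there. This is
impossible. Letting $\delta\to0$ gives the lower bound in (\ref{eq:max}).
The upper bound is proved in the same way with all inequalities reversed.

Now suppose that some $\tau_i$ has a zero in $\bar D\times(c_D,\infty)$.
Let $c_1>c_D$ be the largest value of $c$ at such a zero. For $c>c_1$ all
$\tau_i$ are positive on $\bar D$, so (\ref{eq:max}) holds. On the compact
set $\partial D\times[c_1,c_1+1]$, all $\tau_k^{1/\kappa_k}$ are at least
some $\eta>0$. Letting $c$ decrease to $c_1$ in (\ref{eq:max}) gives
$\tau_i(z,c_1)\ge\eta^{\kappa_i}$ on $\bar D$ for all $i$. This contradicts
the choice of $c_1$. So there are no such zeros, and the monic polynomials
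$\tau_i$ are positive for $c>c_D$. The last assertion follows from the
definition of $c_D$.
\end{proof}

For a triple of the first kind the threshold has a bound which is the same
for all algebras. We use the following theorem \cite{Huc,Mats}. Let
$G_{\mathbb R}=N_{\mathbb R}A_{\mathbb R}K$ be an Iwasawa decomposition of
a connected real form of a connected complex semisimple group. Then
\begin{equation}
 G_{\mathbb R}\exp(\I Z)\subset N_{\mathbb C}A_{\mathbb C}K_{\mathbb C}
 \label{eq:crown}
\end{equation}
for every $Z$ in the Lie algebra of $A_{\mathbb R}$ such that
$|\alpha(Z)|<\pi/2$ for all restricted roots $\alpha$.

\begin{lemma}\label{lem:norm}
If $Y\in\cO$ and $(Y,Y^*)<4$, then $\Delta_i(\E Y)\ne0$ for all $i$.
\end{lemma}

\begin{proof}
Regard $G$ as the real form $\{(g,(g^*)^{-1})\}$ of $G\times G$, with
$N_{\mathbb R}=G_-$. Then $K_{\mathbb C}$ is the diagonal. Applying the map
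$(g_1,g_2)\mapsto g_1g_2^{-1}$ to (\ref{eq:crown}), we get
\begin{equation}
 g\,\E{\I Z}g^*\in G_-G_0G_+\label{eq:crown2}
\end{equation}
for all $g\in G$ and all real $Z\in\mathfrak h$ with $|\alpha(Z)|<\pi$ for
every root $\alpha$.

The compact form of $G$ is transitive on the unit vectors of $\cO$. So
$Y=u\Ad k\,f_0$ with $k^*=k^{-1}$ and $u=2\sin\beta$, $0<\beta<\pi/2$. In
the subgroup $SL_2$ generated by $f_0$ and $e_0$,
\[
 \E{uf_0}=\begin{pmatrix}1&u\\0&1\end{pmatrix}=H_1+\I H_2,\quad
 H_1=\begin{pmatrix}1&u/2\\u/2&1\end{pmatrix},\quad
 H_2=\begin{pmatrix}0&-\I u/2\\ \I u/2&0\end{pmatrix}.
\]
Here $H_1$ is positive definite with determinant $\cos^2\beta$, and the
roots of $\det(H_2-xH_1)$ are $\pm\tan\beta$. Diagonalizing the two
Hermitian forms simultaneously gives $p\in SL_2$ with
\[
 H_1=\cos\beta\;pp^*,\qquad
 H_2=\sin\beta\;p\operatorname{diag}(1,-1)\,p^*.
\]
Hence $\E Y=(kp)\,\E{-\I\beta h_0}(kp)^*$. Since
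$|\alpha(\beta h_0)|\le2\beta<\pi$, (\ref{eq:crown2}) applies.
\end{proof}

\begin{theorem}\label{thm:norm}
Let $\varepsilon=1$, and let $(s,X,\Gamma)$ be a triple of the first kind.
Put $\|X\|^2=(X,\E{-\psi}X^*\E{\psi})$. If
\begin{equation}
 \|X\|<2\Gamma\quad\text{on }\partial D,\label{eq:norm}
\end{equation}
then (\ref{eq:simple}) is a real smooth solution of (\ref{eq:Toda}) on
$\bar D$. For each algebra other than $A_{2r}^{(1)}$ and for each seed, the
constant $2$ cannot be replaced by a larger one.
\end{theorem}

\begin{proof}
For $z\in\partial D$ and $c\ge0$, the element
$Y=\E{\psi/2}X\E{-\psi/2}/(\Gamma+c)$ satisfies $(Y,Y^*)<4$. The $\Delta_i$
are invariant under conjugation by $G_0$. So Lemma~\ref{lem:norm} gives
$\tau_i(z,c)\ne0$. Thus $c_D<0$, and Theorem~\ref{thm:reg} applies with
$c=0$.

For the last assertion, take $\Gamma(z_0)=1$ and the minus sign in
(\ref{eq:X0}). At $z_0$ we have $\|X\|^2=2+1+1=4$. The vector $v_j$
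generates a two dimensional module for the $j$th $\mathfrak{sl}_2$, so
$\Delta_j(\E{X/\Gamma})=1+\langle v_j,Xv_j\rangle=0$ at $z_0$. Hence
$\widetilde w_j$ is singular at $z_0$. On the other hand, for any $a>2$ the
inequality $\|X\|<a\Gamma$ holds on a small circle around $z_0$.
\end{proof}

\begin{remark}
For $\varepsilon=1$ no transformation can give a new solution on the whole
plane, by a standard argument. Let $\psi^0$ be the constant solution, with
coefficients $E_i^0$. For a real solution $\psi$ put $\xi=\psi-\psi^0$.
Then
\[
 \triangle(\xi,\xi)\ge\sum_{i=0}^l\frac{4E_i^0}{(\alpha_i,\alpha_i)}\,
 \alpha_i(\xi)\big(\E{\alpha_i(\xi)}-1\big)\ge a\,(\xi,\xi)^{3/2}
\]
for some $a>0$. Indeed every term is nonnegative, and
$\max_i\alpha_i(\xi)$ is at least a fixed positive multiple of
$(\xi,\xi)^{1/2}$. By \cite{Oss}, a nonnegative function $v$ on
$\mathbb R^2$ with $\triangle v\ge av^{3/2}$ vanishes. So $\psi^0$ is the
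only real solution on $\mathbb R^2$. For type $A$ see also \cite{LM}.
\end{remark}

\begin{remark}
For $\varepsilon=-1$, a pair of the second kind gives a real smooth
solution on all of $\Omega$. Here $\nu=1$, $|s|\ne1$ and
\[
 \tau_0=|\Gamma|^2+\frac{|s|^2}{(|s|^2-1)^2}\,\|X\|^2>0.
\]
By (\ref{eq:conj}), $S=R(1)R(1)^\dagger$. With
$p=\E{\psi/2}R(1)\E{-\psi/2}$ we get $\Delta_i(S)=\|p^*v_i\|^2>0$. For this
sign the global existence of the dressing action is known
\cite{McI,BP}, and (\ref{eq:neww}) makes it explicit in every type.
\end{remark}

\section{Formulas for the exceptional and the classical Toda equations}
\label{sect:Egs}

Let $\varepsilon=1$, and take one triple $(s,X,\Gamma)$ of the first kind.
Then $\tau_0=\Gamma$ and
\begin{equation}
 \tau_i=\sum_{m=0}^{\kappa_i}\frac1{m!}\,\Gamma^{\kappa_i-m}
 \langle v_i,X^mv_i\rangle.\label{eq:one}
\end{equation}
Write $X=\sum_{i=1}^lx_ih_i+\sum_\alpha x_\alpha e_\alpha$, where
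$[e_\alpha,e_{-\alpha}]=\sum_{i=1}^ln_i(\alpha)h_i$ is the coroot of
$\alpha$. Then (\ref{eq:one}) gives
\begin{align}
 \tau_i&=\Gamma+x_i&&\text{if }\kappa_i=1,\label{eq:k1}\\
 \tau_i&=\Gamma^2+x_i\Gamma+\frac12\Big(x_i^2+\sum_{\alpha>0}
 n_i(\alpha)x_\alpha x_{-\alpha}\Big)&&\text{if }\kappa_i=2.\label{eq:k2}
\end{align}
With $L_if=f^2-E_i^{-1}(f\triangle f-f_zf_\zbar)$, the relation
(\ref{eq:Hirota}) is $L_i\tau_i=\prod_{k\ne i}\tau_k^{-c_{ki}}$. These
relations give all the exceptional tau functions without using the large
representations. In each case below the new solution is (\ref{eq:neww}),
and it is smooth on $\bar D$ under (\ref{eq:norm}).

\subsection{The $G_2^{(1)}$ Toda equation}

Here $\kappa=(1,2,1)$, and the equation is
\[
 \triangle w_1=\E{2w_1-3w_2}-2\E{-w_1},\qquad
 \triangle w_2=\E{2w_2-w_1}-\E{-w_1}.
\]
We have $\tau_1=L_0\Gamma$ and $\triangle\Gamma=E_0(X,h_0)=-E_0x_1$. Hence
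\[
 \widetilde w_1=w_1-\ln\Big(1+\frac{x_1}\Gamma
 +\E{w_1}\frac{|\Gamma_z|^2}{\Gamma^2}\Big),\qquad
 \widetilde w_2=w_2-\ln\Big(1+\frac{x_2}\Gamma\Big).
\]

\subsection{The $F_4^{(1)}$ Toda equation}

Here $\kappa=(1,2,3,2,1)$, and
\[
 \tau_1=L_0\Gamma,\quad\tau_2=L_1\tau_1/\Gamma,\quad
 \tau_4=\Gamma+x_4,\quad\tau_3=L_4\tau_4.
\]

\subsection{The $E_6^{(1)}$ and $D_4^{(3)}$ Toda equations}

The diagram $E_6^{(1)}$ has three arms, with $\kappa=1$ at their ends. At
an end $i$, $\tau_i$ is $\Gamma$ or (\ref{eq:k1}). At the adjacent node $k$
we have $\tau_k=L_i\tau_i$. At the centre the tau function is
$L_k\tau_k/\tau_i$.

For an invariant triple the three arms agree. Thus for the $D_4^{(3)}$
equation
\[
 \triangle w_1=\E{2w_1-w_2}-2\E{-w_1},\qquad
 \triangle w_2=\E{2w_2-3w_1}-3\E{-w_1},
\]
the new solution is
\[
 \widetilde w_1=w_1-\ln\frac{L_0\Gamma}{\Gamma^2},\qquad
 \widetilde w_2=w_2-\ln\frac{L_1(L_0\Gamma)}{\Gamma^4}.
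\]

\subsection{The $E_7^{(1)}$ and $E_6^{(2)}$ Toda equations}

Number the chain of $E_7^{(1)}$ by $0,\cdots,6$, and attach the node $7$ to
the node $3$. Then $\kappa=(1,2,3,4,3,2,1,2)$. The function $\tau_6$ is
(\ref{eq:k1}), $\tau_7$ is (\ref{eq:k2}), and
\[
 \tau_1=L_0\Gamma,\quad\tau_2=L_1\tau_1/\Gamma,\quad\tau_3=L_7\tau_7,\quad
 \tau_5=L_6\tau_6,\quad\tau_4=L_5\tau_5/\tau_6.
\]
For an invariant triple $\tau_i=\tau_{6-i}$ $(0\le i\le6)$. Then
$\tau_0,\tau_1,\tau_2,\tau_3,\tau_7$ are the tau functions of $E_6^{(2)}$.

\subsection{The $E_8^{(1)}$ Toda equation}

Number the chain by $0,\cdots,7$, and attach the node $8$ to the node $5$.
Then $\kappa=(1,2,3,4,5,6,4,2,3)$. The function $\tau_7$ is (\ref{eq:k2}),
and
\[
 \tau_1=L_0\Gamma,\quad
 \tau_{i+1}=\frac{L_i\tau_i}{\tau_{i-1}}\ \ (1\le i\le4),\quad
 \tau_6=L_7\tau_7,\quad\tau_8=\frac{L_5\tau_5}{\tau_4\tau_6}.
\]

\subsection{The infinite series}

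For $B_l^{(1)}$, $C_l^{(1)}$ and $D_l^{(1)}$ all $\kappa_i\le2$, so
(\ref{eq:k1}) and (\ref{eq:k2}) give the whole transformation. In the
vector representation $X^2=0$, so $(\lambda^N-s)\cT(\lambda)$ is a
polynomial of degree $N$. The Darboux matrix of \cite{Zhou} has degree $2N$
for these algebras. The same two formulas, applied to the algebras $D_n$ in
the table of Section~\ref{sect:LP}, cover the three twisted series.

For $A_l^{(1)}$ with odd $l$ we can use (\ref{eq:k1}). For every $l$ we can
use a pair of the second kind,
$(s_2,X_2,\Gamma_2)=(s_1^\dagger,X_1^\dagger,\bar\Gamma_1)$. When
$\kappa_i=1$, the relations $X_1^2=0$ and $X_1X_2X_1=(X_1,X_2)X_1$ hold in
the $i$th representation. Expanding
$\tau_0S=(\Gamma_2^{(2)}+X_2^{(2)})(\Gamma_1+X_1)$ then gives
\begin{align*}
 \tau_0&=|\Gamma_1|^2+\frac{\nu|s_1|^2}{(|s_1|^2-\nu)^2}\,(X_1,X_2),\\
 \tau_i&=\tau_0+\Big\langle v_i,\Big(\Gamma_2X_1+\Gamma_1X_2
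 +\frac{s_1X_1X_2-s_2X_2X_1}{s_1-s_2}\Big)v_i\Big\rangle.
\end{align*}
The regularity of this solution is given by Theorem~\ref{thm:reg}.

\end{document}
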